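# Heisenberg-Limited High-Frequency Gravitational Wave Detection with a Nonradiating Qubit Register

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entangled register of $n_q$ transmon qubits in a magnetized cavity was recently projected to detect high-frequency gravitational waves with a strain reach $h_{\min}\propto n_q^{-3/4}$. That projection neglects the backaction of the qubits on the field. We include backaction exactly and improve the exponent. Vacuum and wall noise obey the source-free wave equation inside the cavity, whereas the gravitationally induced field does not. A register shaped as a nonradiating source therefore rejects the noise and keeps the signal. With ideal qubits and fast error correction, a sphere of radius half a wavelength reaches $h_{\min}\propto n_q^{-1}$ at any wall temperature and quality factor. We prove that this exponent is optimal and determine the optimal coefficient for a large magnet. With intrinsic qubit relaxation, the optimal scaling becomes $n_q^{-1/2}$. Readout through a resonant mode instead saturates: the published 800-qubit projection lies a factor of about 500 below the quantum limit of its cavity mode.

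## I. Introduction

Gravitational waves (GWs) in the GHz band could reveal light primordial black holes, superradiant boson clouds, and other new physics [1]. In a static magnetic field they generate photons through the inverse Gertsenshtein effect [2], so microwave cavities can serve as detectors [3].

Building on qubit-based dark matter searches [4], Yi, Park, Kong, and Park [5] proposed placing a Dicke register at the electric-field maxima of the $\mathrm{TE}_{212}$ mode. They found $h_{\min}\propto n_q^{-3/4}$, with $h_{\min}\simeq5.6\times10^{-26}$ for 800 qubits. They treated the field as prescribed and left the open-system problem for future work. Related collective and stimulated enhancements appear in Refs. [6].

The open system presents a known obstacle. The information about a force on a damped oscillator is bounded by the damping rate, however the oscillator is probed [7]. Recent analyses of dark matter sensors accordingly find that loss removes the parametric gain from high occupation [8] and regard Heisenberg scaling as unlikely [9].

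Those limits apply when the signal and the loss act on the same degree of freedom. In a real cavity, the loss is in the walls and the GW current fills the volume. We exploit this difference with three ingredients:

- **Separation by the wave equation.** Every field produced by the walls is source-free in the interior, but the signal is not.
- **Nonradiating geometry.** Suitable dipole patterns are orthogonal to all source-free fields.
- **Error-corrected readout.** A repeated parity circuit makes the register act as one such pattern, with a sign set by an ancilla.

Under the assumption of Ref. [5] that the qubits have no intrinsic decoherence within a shot, we obtain $h_{\min}\propto n_q^{-1}$ with radiative decay, thermal photons, and backaction included. A matching bound covers all placements and adaptive protocols.

Nonradiating sources go back to Schott's sphere and were characterized by Devaney and Wolf [10]. Our readout adapts error-corrected metrology [11,12] and spatial noise filtering [13]. The closest earlier work uses decoherence-free subspaces to reject finitely many classical waves, or scalar noise from sources in a separate region [14]. What is new here, to our knowledge, is the rejection of the entire quantized Maxwell field while retaining the Gertsenshtein signal, together with the resulting sharp strain limit.

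Our improvement concerns the scaling law and requires ideal fast control. It does not lower the quoted 800-qubit number, which we show to be unattainable in the architecture for which it was quoted.

Section II derives the signal, and Sec. III constructs the register. Section IV gives the sensitivities and their optimality. Section V treats axions, and Sec. VI concludes. The appendices contain the longer proofs.

## II. Gravitational-wave induced electric field

We set $\hbar=c=\epsilon_0=1$, write $\Box=\partial_t^2-\nabla^2$, and denote the integration time by $T$. At GHz frequencies the apparatus is effectively in free fall, so we use transverse-traceless coordinates with the qubits at rest [15]. The spatial metric is $\delta_{ij}+h_{ij}$, with

$$h_{ij}=h_0e_{ij}\cos\psi,\qquad \psi=\omega(t-z)-\alpha ,$$

where the transverse polarization tensor $e$ has eigenvalues $\pm1$.

In a uniform field $\mathbf B_0$, Ampère's law becomes $\nabla\times(\mathbf B+h\mathbf B_0)=\partial_t\mathbf E$. The effective current is thus $\mathbf j_{\rm eff}=-\nabla\times(h\mathbf B_0)$, with no effective charge, and

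$$\Box\mathbf E_{\rm sig}=h_0\omega^2\,\mathbf b\cos\psi,\qquad \mathbf b=\hat{\mathbf z}\times(e\,\mathbf B_0). \tag{1}$$

Here $b=|\mathbf b|=B_0\sin\theta$, where $\theta$ is the angle between $\mathbf B_0$ and the GW direction. Since $\Box(z\sin\psi)=2\omega\cos\psi$, the steady-state field is

$$\mathbf E_{\rm sig}=\mathbf E_G+\mathbf E_{\rm cav},\qquad \mathbf E_G=\tfrac12h_0\,\omega z\,\mathbf b\sin\psi,\qquad \Box\mathbf E_{\rm cav}=0. \tag{2}$$

All dependence on the cavity, including resonant enhancement by the quality factor $Q$, resides in $\mathbf E_{\rm cav}$.

Reference [5] instead holds the walls fixed in the proper-detector frame, which gives a signal at $\theta=0$. When testing its projection we use its signal amplitude. Our own benchmarks use Eq. (1) with $\theta=\pi/2$.

## III. Electromagnetic response of the register

### A. Open-system model

The qubits occupy a compact region $D$ in the vacuum interior of a cavity whose wall impedance has $\mathrm{Re}\,Z_s>0$. As in Ref. [5], they are pointlike, may share a site, and have supports that do not load the cavity. In the interaction picture of the field,

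$$H_{\rm int}(t)=\mu\sum_i\sigma_i^x\,\hat{\mathbf n}_i\cdot\big[\hat{\mathbf E}+\mathbf E_{\rm sig}\big](\mathbf x_i,t). \tag{3}$$

For a transmon of capacitance $C$ and plate separation $d$, the dipole moment is $\mu=d\sqrt{\omega C/2}$.

The operator $\hat{\mathbf E}$ is the full field of the empty, lossy cavity [16]. It is linear in bosonic modes that start in a thermal state, so its commutators are c-numbers. In the interior it obeys

$$\Box\hat{\mathbf E}=0. \tag{4}$$

Equation (3) contains polariton formation, collective decay, thermal absorption, and dipole–dipole interactions. It makes no single-mode, Markov, or rotating-wave approximation.

We regulate the point dipoles by dropping frequencies above any fixed $\Lambda\gg\omega$, which makes the field variance locally bounded. The variance of $\nabla^{2k}\hat{\mathbf E}=\partial_t^{2k}\hat{\mathbf E}$ is then at most $\Lambda^{4k}\langle\hat{\mathbf E}^2\rangle$. By interior elliptic regularity, $\hat{\mathbf E}$ is infinitely differentiable in mean square.

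We allow noiseless ancillas and ideal, arbitrarily fast gates and measurements, as is standard in error-corrected metrology [12]. Where stated, we add intrinsic decoherence

$$\sum_i\Big(\gamma_\downarrow\mathcal D[\sigma_i^-]+\gamma_\uparrow\mathcal D[\sigma_i^+]+\tfrac12\gamma_\phi\mathcal D[\sigma_i^z]\Big),$$

with $\mathcal D$ the Lindblad dissipator, $1/T_1=\gamma_\downarrow+\gamma_\uparrow$, and $1/T_2=1/(2T_1)+\gamma_\phi$.

### B. Nonradiating sphere

Align all dipoles with $\mathbf b$, and let $E$ denote that field component. Assign each qubit a waveform $s_i(t)\in[-1,1]$. Section IV B shows that the response of the register is fixed by a signal phase $\Phi$ and a noise variance $\Sigma$:

$$\Phi=\mu\sum_i\int s_iE_{\rm sig}(\mathbf x_i,t)\,dt,\qquad \hat\Phi=\mu\sum_i\int s_i\hat E(\mathbf x_i,t)\,dt,\qquad \Sigma=\langle\hat\Phi^2\rangle. \tag{5}$$

We want $\Phi\propto n_q$ with $\Sigma\to0$.

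Let $\langle u\rangle_r$ be the average of $u$ over a sphere of radius $r$ about the origin. If $\Box u=0$ in the enclosed ball, then

$$\langle u\rangle_r(t)=\frac1{2r}\int_{-r}^{r}u(\mathbf 0,t+t')\,dt'. \tag{6}$$

Indeed, $v=r\langle u\rangle_r$ solves the one-dimensional wave equation with $v=0$ and $\partial_rv=u(\mathbf 0,t)$ at $r=0$, and Eq. (6) is d'Alembert's solution.

Choose $r=\pi/\omega$, which is 3.0 cm at 5 GHz. Place $n_s$ qubits on this sphere at the points of a spherical $m$-design, a set whose average equals the sphere average for all polynomials of degree at most $m$. Such designs exist for every $n_s\ge c_0m^2$, with $c_0$ an absolute constant [17]. Place $n_c$ more qubits at the center. For a shot of duration $\tau$, give the shell and the center the waveforms

$$s(t)=w(t)\cos(\omega t-\varphi),\qquad s_c(t)=-\frac{n_s}{n_c}\,\frac1{2r}\int_{-r}^{r}s(t+t')\,dt'. \tag{7}$$

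The envelope $0\le w\le1$ is smooth, supported in $(r,\tau-r)$, and equal to one except on short ramps. We take $\int w\,e^{2i\omega t}dt=0$, which is ensured by replacing $w$ with its running average over one period.

Because $2r$ is one full period, $|s_c|\le(n_s/n_c)(r/2)\max|\dot w|$. Microsecond ramps at 5 GHz therefore require only $n_c/n_s\sim10^{-4}$.

By Eq. (6), the central qubits subtract exactly the sphere average of $\hat E$:

$$\hat\Phi=\mu n_s\int s(t)\Big[\frac1{n_s}\sum_{i\in\rm shell}\hat E(\mathbf x_i,t)-\langle\hat E\rangle_r(t)\Big]dt .$$

The bracket vanishes on polynomials of degree at most $m$. These approximate a smooth function with error $O(m^{-k})$ for every $k$. Taking $m\propto\sqrt{n_s}$ gives

$$\Sigma=O(n_q^{-k})\quad\text{for every }k. \tag{8}$$

The same argument removes $E_{\rm cav}$ from $\Phi$. The remaining field $E_G$ vanishes at the center. On the sphere, $\omega z$ is uniformly distributed on $[-\pi,\pi]$, so $\langle\omega z\sin\omega z\rangle_r=1$ and $\langle E_G\rangle_r=-\tfrac12h_0b\cos(\omega t-\alpha)$. Hence

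$$\Phi=-\Phi_0\cos(\alpha-\varphi)+h_0\,O(n_q^{-k}),\qquad \Phi_0=\tfrac14n_s\mu bh_0\!\int\! w\,dt\simeq\tfrac14n_q\mu bh_0\tau. \tag{9}$$

For any other incidence direction or polarization, $b$ is replaced by $\hat{\mathbf n}\cdot\mathbf b$. No site-dependent recalibration is needed.

## IV. Signal detection and sensitivity

We define $h_{\min}$ as the smallest strain detected with probability $1/2$ at the $5\sigma$ false-alarm probability $p_*=2.9\times10^{-7}$. This requires the output states with and without the GW to be separated by a Bures angle of at least

$$\theta_*=\pi/4-\arcsin\sqrt{p_*}\simeq0.785 .$$

Numerical values use the parameters of Ref. [5]: 5 GHz, $B_0=5$ T, $T=60$ s, $C=0.1$ pF, $d=100\ \mu$m, and a temperature of 0.1 K. The thermal occupation is $\bar n\simeq0.10$, and $\mu B_0\simeq5.8\times10^{20}\ {\rm s}^{-1}$.

### A. Resonant-mode readout

In the master equation proposed in Ref. [5], the GW drives a mode of linewidth $\kappa=\omega/Q$. Let $n_{\rm sig}$ be the steady-state signal photon number of the empty cavity. The oscillator bound of Refs. [7], in the form derived in Appendix A, limits the Bures angle of any readout to $\sqrt N$, where

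$$N=\frac{\kappa T\,n_{\rm sig}}{4(2\bar n+1)}. \tag{10}$$

Reference [5] has $Q=10^5$, a volume of 932 cm³, and a peak field of $3.8\times10^{-9}$ V/m at $h_0=10^{-23}$. Bounding the field everywhere by its peak gives $n_{\rm sig}\le1.8\times10^{-8}$ at that strain, so $N\le0.071\,(h_0/10^{-23})^2$. Therefore

$$h_{\min}>2.9\times10^{-23}\quad\text{for every }n_q. \tag{11}$$

At $h_0=5.6\times10^{-26}$, the detection probability is at most $\sin^2(\sqrt N+\arcsin\sqrt{p_*})<5\times10^{-6}$. The $n_q^{-3/4}$ law thus fails once backaction is included.

### B. Error-corrected collective readout

Prepare an ancilla $A$ in $|+\rangle$, and let $W=\prod_iCZ_{Ai}$. During the shot, repeat the following cycle:

1. Reset each sensor to a pure state $|\phi_i(t)\rangle$ with $\langle\sigma_i^x\rangle=s_i(t)$.
2. Apply $W$, wait a time $\delta t$, and apply $W$ again.
3. Test each sensor projectively against its freely precessed state.
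4. Apply $Z_A$ if an odd number of sensors fail the test.

Appendix B shows that, as $\delta t\to0$, the ancilla and the field evolve under

$$U=\exp[-iZ_A(\Phi+\hat\Phi)] \tag{12}$$

up to a global phase. Including intrinsic decoherence, the final ancilla coherence is

$$\langle X_A+iY_A\rangle=\exp\Big[2i\Phi-2\Sigma-\frac1{T_2}\sum_i\int u_i^2\,dt\Big], \tag{13}$$

where $u_i=2|\langle\phi_i|\sigma^-|\phi_i\rangle|$ is the transverse polarization. These expressions hold to all orders in $\mu$. For the shell waveform of Eq. (7), each sensor simply precesses at frequency $\omega$ with $u_i=w$.

### C. Sensitivity of the sphere

We first neglect intrinsic decoherence. Take an even number $N_{\rm shot}=T/\tau$ of shots, alternating $\varphi=0$ and $\varphi=\pi/2$. Measure $X_A$ after each shot, and claim a detection if any outcome is $-1$.

Deleting $\hat\Phi$ from Eq. (12) changes the purified state by at most $\sqrt\Sigma$ in norm per shot. The total change $N_{\rm shot}\sqrt\Sigma$ vanishes at large $n_q$ by Eq. (8), and so does the false-alarm probability. Since $\cos^2x\le e^{-x^2}$ for $|x|\le\pi/2$, the probability of missing the signal is

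$$\big[\cos^2(\Phi_0\cos\alpha)\cos^2(\Phi_0\sin\alpha)\big]^{N_{\rm shot}/2}\le e^{-N_{\rm shot}\Phi_0^2/2}$$

for every GW phase $\alpha$. Setting the right side to $1/2$ gives our main result,

$$\boxed{\,h_{\min}\simeq\frac{4\sqrt{2\ln2}}{n_q\,\mu b\,\sqrt{\tau T}}\,} \tag{14}$$

The law $n_q^{-3/4}\tau^{-3/4}T^{-1/4}$ of Ref. [5] is replaced by $n_q^{-1}\tau^{-1/2}T^{-1/2}$. The cavity and its temperature affect only how large $n_q$ must be for Eq. (14) to apply.

The exponent also survives the per-shot errors considered in Ref. [5]. Thermal initial excitation, its dominant background, is removed by the reset. Suppose that each sensor flips the recorded bit with probability $p_{\rm op}$ per shot, and the ancilla readout with probability $p_{\rm ro}$. The contrast is then $\mathcal C=(1-2p_{\rm ro})(1-2p_{\rm op})^{n_q}$.

In this case we use a fringe readout, measuring $Y_A$, whose mean is $\mathcal C\sin2\Phi$. For a coherent signal of known frequency and $N_{\rm shot}\gg1$, the normalized sums over the two values of $\varphi$ are Gaussian with unit variance. Their mean vector has length $\mathcal C\Phi_0\sqrt{2N_{\rm shot}}$. The threshold radius is $\sqrt{2\ln(1/p_*)}$, and a mean of that length exceeds it with probability at least $1/2$. Thus

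$$h_{\min}\simeq\frac{15.5}{\mathcal C\,n_q\,\mu b\,\sqrt{\tau T}}. \tag{15}$$

This scales as $n_q^{-1}$ for $n_qp_{\rm op}\ll1$, the range in which the additive error count of Ref. [5] can describe a one-bit readout.

### D. Optimality

Let $D$ have extent $L$ along the GW direction. Appendix A proves that every placement, dipole orientation, and adaptive protocol obeys

$$\liminf_{n_q\to\infty}\,n_qh_{\min}\ \ge\ \frac{2\pi\theta_*}{\mu b\,\omega L\,(T+\pi/\omega)}, \tag{16}$$

even if the GW phase is known. The exponent in Eq. (14) is therefore optimal, and no protocol combines it with a coefficient enhanced by $Q$.

The sphere has $\omega L=2\pi$. With known phase and a single shot, it comes within a factor of about 4 of Eq. (16). For a large cubic region, the two-sheet register of Appendix C attains the bound. The optimal known-phase reach of ideal qubits is consequently

$$h_{\min}^{\rm opt}=\frac{2\pi\theta_*}{n_q\,\mu b\,\omega L\,T}\,[1+o(1)], \tag{17}$$

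where $n_q\to\infty$ first, followed by $\omega L\to\infty$ and $T/L\to\infty$.

### E. Intrinsic decoherence

For finite $T_2$ and $n_q\ge T_2/(2\tau)$, reduce all transverse polarizations by the factor $\sqrt{T_2/(2n_q\tau)}$. The intrinsic contribution to the contrast in Eq. (13) is then at least $e^{-1/2}$. With ideal gates, Eq. (15) becomes

$$h_{\min}\simeq\frac{36}{\mu b\sqrt{n_qT_2T}}. \tag{18}$$

Conversely, Appendix A shows that

$$\liminf_{n_q\to\infty}\sqrt{n_q}\,h_{\min}\ \ge\ \frac{4\sqrt2\,\theta_*}{\mu b\,\omega L\sqrt{T_1(T+1/\omega)}}. \tag{19}$$

The optimal exponent with relaxation is thus $1/2$. Cavity loss still imposes no floor.

Table I collects the benchmarks. We use $n_c=1$ and $n_s=784$, since $m$-designs with $(m+1)^2$ points exist for all $m\le100$ [18].

To estimate $\Sigma$ at this size, take distant absorbing walls and keep frequencies near $\omega$. A plane wave averaged over the design has modulus at most

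$$\Delta=\sum_{\ell\ge28}(2\ell+1)|j_\ell(\pi)|\le\sum_{\ell\ge28}\frac{\pi^\ell}{(2\ell-1)!!}<2\times10^{-23}.$$

With the free-space decay rate $\Gamma_0=\omega^3\mu^2/3\pi\simeq2.2\times10^5\ {\rm s}^{-1}$, the variance $\Sigma\lesssim\frac14(2\bar n+1)\Gamma_0\tau n_s^2\Delta^2$ is negligible.

**Table I.** Strain reach for about 800 qubits and $T=60$ s. All rows except the first include backaction.

| Register and assumptions | Scaling | $h_{\min}$ |
|---|---|---|
| Dicke register, prescribed field [5] | $n_q^{-3/4}$ | $5.6\times10^{-26}$, excluded by Eq. (11) |
| Any readout of the same resonant mode | $n_q^{0}$ | $>2.9\times10^{-23}$ |
| Sphere, ideal qubits, $\tau=100\ \mu$s | $n_q^{-1}$ | $1.3\times10^{-22}$ |
| Sphere, ideal qubits, $\tau=10$ ms | $n_q^{-1}$ | $1.3\times10^{-23}$ |
| Sphere, ideal qubits, $\tau=30$ s | $n_q^{-1}$ | $2.4\times10^{-25}$ |
| Sphere, $\tau=100\ \mu$s, $p_{\rm op}=p_{\rm ro}=10^{-3}$ | $n_q^{-1}/\mathcal C$ | $2.1\times10^{-21}$ |
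| Sphere, $T_2=100\ \mu$s per qubit | $n_q^{-1/2}$ | $2.9\times10^{-20}$ |

At $\tau=100\ \mu$s, the ideal sphere passes below the resonant-mode limit at about 3600 qubits.

## V. Application to axion dark matter

The construction applies to any effective current. For a monochromatic field with $\Box E=S$, Green's identity with the function $\sin(\omega|\mathbf x|)/|\mathbf x|$, which vanishes on the sphere, gives

$$\langle E\rangle_r=-\frac1{4\pi^2}\int_{|\mathbf x|<r}\frac{\sin\omega|\mathbf x|}{|\mathbf x|}\,S\,d^3x. \tag{20}$$

The register therefore measures only the source that it encloses.

For an axion field $a=a_0\cos(\omega t-\alpha)$ and dipoles along $\mathbf B_0$, the source is $S=-g_{a\gamma\gamma}\ddot aB_0$. Equation (20) gives $\langle E\rangle_r=-g_{a\gamma\gamma}aB_0$. Replacing $h_0b/2$ by $g_{a\gamma\gamma}a_0B_0$ in Eq. (14) yields

$$g_{a\gamma\gamma}^{\min}\simeq\frac{2\sqrt{2\ln2}}{n_q\,\mu a_0B_0\sqrt{\tau T}}. \tag{21}$$

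The counting argument needs a common phase only within each pair of shots. At fixed amplitude, it is enough that the axion coherence time be long compared with $2\tau$.

## VI. Conclusion and discussion

Wall loss limits the readout of a resonant mode, but it does not limit the scaling of a general register in the same cavity. A nonradiating register creates a field that vanishes before reaching the walls. The GW current acts on this field, while the walls learn nothing about its sign. The optimal strain reach scales as $n_q^{-1}$ for ideal qubits and as $n_q^{-1/2}$ with intrinsic relaxation.

These results are limits of principle, and three demands separate them from present hardware.

- **Control speed.** Our derivation takes $\delta t\to0$, and in particular needs cycles much shorter than $1/(n_q\Gamma_0)\simeq6$ ns. A per-shot error budget is also harder to meet when a shot contains many cycles.
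- **Placement.** Random position errors of rms size $\xi$ per coordinate give $\Sigma\simeq\frac14(2\bar n+1)\Gamma_0\tau n_s(\omega\xi)^2$. This is $6\times10^{-3}$ for $\xi=10\ \mu$m and $\tau=100\ \mu$s. The fringe readout tolerates it, but background-free counting needs far better accuracy.
- **Qubit quality.** With $T_2=100\ \mu$s, 800 benchmark transmons do not compete with the resonant-mode limit. Equation (18) reaches Eq. (11) only if $d\sqrt{n_qT_2}$ grows by about $10^3$, with the qubits operating in a multi-tesla field.

The main open question is how much of the gain survives at finite control speed.

## Appendix A: Bounds for arbitrary protocols

### 1. Simulating the signal with the environment

The Bures angle $\mathcal A=\arccos\mathrm{Tr}\sqrt{\sqrt\rho\,\rho'\sqrt\rho}$ is a metric that cannot increase under quantum operations [19]. For a binary outcome it equals $|\arcsin\sqrt p-\arcsin\sqrt{p'}|$, which gives the criterion $\mathcal A\ge\theta_*$. We bound it by the environment-simulation method of Refs. [7].

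Suppose that a coherent displacement of the environment, containing $N$ quanta, has mean field $\mathbf E_0$. For the register, this displacement is equivalent to the classical drive $\mathbf E_0$.

A thermal state is a mixture of coherent states, so by joint concavity its root fidelity with its displaced copy is at least $e^{-N/2}$. The outputs with drives $0$ and $\mathbf E_0$ are therefore separated by an angle of at most $\arccos e^{-N/2}\le\sqrt N$.

Next compare the drives $\mathbf E_0$ and $\mathbf E_{\rm sig}$. The Hamiltonians differ by $\Delta H=\sum_if_i\sigma_i^x$, where $f_i=\mu\,\hat{\mathbf n}_i\cdot(\mathbf E_{\rm sig}-\mathbf E_0)(\mathbf x_i,t)$. Purify all states and operations, and let $\chi$ be the modulus of the overlap of the two evolving states. Common controls leave $\chi$ unchanged, and $|\dot\chi|\le\|\Delta H\|\sqrt{1-\chi^2}$. The triangle inequality then gives

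$$\mathcal A\le\sqrt N+\sum_i\int_0^T|f_i|\,dt. \tag{A1}$$

Lindblad channels can also be displaced. A jump operator $J$ is realized by a vacuum input field. Displacing that input by $\beta(t)$ adds the Hamiltonian $i(\beta^*J-\beta J^\dagger)$ and costs $\int|\beta|^2dt$ quanta. Given jumps $\sqrt{\gamma_-}\,o$ and $\sqrt{\gamma_+}\,o^\dagger$, share a drive $fo^\dagger+f^*o$ between them in proportion to their rates. The cost is

$$N=\frac1{\gamma_-+\gamma_+}\int_0^T|f|^2dt. \tag{A2}$$

For a resonantly driven cavity mode, $\gamma_-+\gamma_+=\kappa(2\bar n+1)$ and $n_{\rm sig}=4|f|^2/\kappa^2$. The whole signal is simulated, which proves Eq. (10).

### 2. Removing the cavity field

With $\hat{\mathbf n}_w$ the wall normal, the boundary condition including Nyquist noise is

$$\mathbf E_\parallel-Z_s\,\hat{\mathbf n}_w\times\mathbf H=\int_0^\Lambda d\nu\,\sqrt{\nu\,\mathrm{Re}Z_s/\pi}\;\hat{\mathbf c}(\mathbf x,\nu)e^{-i\nu t}+{\rm h.c.},$$

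where the $\hat{\mathbf c}$ are canonical bosonic modes on the wall.

The field $\mathbf E_{\rm cav}$ is the response to a bounded monochromatic source on the right side, namely minus the boundary mismatch of $\mathbf E_G$. This source is proportional to $h_0$. Any elastic wall motion adds another source of the same kind.

Spread this source uniformly over the band $|\nu-\omega|<\delta\nu$. Doing so displaces the modes $\hat{\mathbf c}$ by $O(h_0^2/\delta\nu)$ quanta. The response of a lossy cavity is continuous in frequency, so the resulting field tends to $\mathbf E_{\rm cav}$ uniformly on $D\times[0,T]$ as $\delta\nu\to0$. For every $\varepsilon>0$ there is therefore a displacement with

$$N\le c_\varepsilon h_0^2,\qquad|\mathbf E_0-\mathbf E_{\rm cav}|\le\varepsilon h_0 ,$$

where $c_\varepsilon$ does not depend on the register.

Center the coordinates so that $|z|\le L/2$ on $D$. Then $|f_i|\le\mu h_0(\frac14b\omega L|\sin\psi|+\varepsilon)$. Using $\int_0^T|\sin\psi|\,dt\le\frac2\pi(T+\pi/\omega)$, Eq. (A1) becomes

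$$\theta_*\le h_0\sqrt{c_\varepsilon}+n_q\mu h_0\Big[\frac{b\omega L}{2\pi}\Big(T+\frac\pi\omega\Big)+\varepsilon T\Big].$$

Taking $n_q\to\infty$ and then $\varepsilon\to0$ proves Eq. (16).

With intrinsic relaxation, we instead simulate each $f_i$ through the local baths, using Eq. (A2). This gives

$$\theta_*^2\le c_\varepsilon h_0^2+T_1\sum_i\int_0^Tf_i^2\,dt .$$

The same limits, with $\int_0^T\sin^2\psi\,dt\le\frac12(T+1/\omega)$, prove Eq. (19).

## Appendix B: Dynamics of the readout cycle

The gate layer satisfies $W\sigma_i^\pm W=Z_A\sigma_i^\pm$ and $W\sigma_i^zW=\sigma_i^z$. We expand one cycle to first order in $\delta t$.

The Hamiltonian makes a test fail only with probability $O(\delta t^2)$. At first order it acts through its expectation value in the sensor state,

$$H_{\rm eff}=Z_A\,\mu\sum_is_i(t)\big[\hat E+E_{\rm sig}\big](\mathbf x_i,t).$$

A jump operator $J$ linear in the $\sigma_i^\pm$ becomes $Z_AJ$. The vector $J|\phi\rangle$ is $\langle J\rangle|\phi\rangle$ plus terms in which exactly one sensor fails. Step 4 cancels $Z_A$ on those terms, leaving the dissipator $|\langle J\rangle|^2\mathcal D[Z_A]$.

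A jump $\sigma_i^z$ causes a failure with probability $u_i^2$, after which step 4 applies an unwanted $Z_A$. The total coefficient of $\mathcal D[Z_A]$ is therefore

$$\sum_iu_i^2\Big(\frac1{4T_1}+\frac{\gamma_\phi}2\Big)=\sum_i\frac{u_i^2}{2T_2}.$$

Along this effective evolution, the field is a conditionally displaced thermal state with finite moments. The remainder in each cycle is thus $O(\delta t^2)$ in trace norm at fixed $n_q$. Quantum channels contract this norm, so the accumulated error is $O(\delta t)$.

Finally, $[H_{\rm eff}(t),H_{\rm eff}(t')]$ is a c-number, because $Z_A^2=1$ and the field commutators are c-numbers. The Magnus series terminates, and its second term is a global phase. This proves Eq. (12). The Gaussian identity $\langle e^{2i\hat\Phi}\rangle=e^{-2\Sigma}$ and the commuting dephasing term give Eq. (13).

## Appendix C: Register that attains the bound

### 1. General nonradiating patterns

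Let $F(\mathbf x,t)$ be smooth and supported in the interior of $D\times(0,T)$. Define

$$P=\Box F,\qquad\|P\|=\int d^3x\,\max_t|P| .$$

Take a cubic lattice of spacing $a=Ln_q^{-1/6}$. At site $\mathbf x_j$ place $n_j=\lceil Ka^3\max_t|P(\mathbf x_j,t)|\rceil$ qubits, each with waveform $Ka^3P(\mathbf x_j,t)/n_j$. Rounding costs only $O(\sqrt{n_q})$ qubits, so we may choose $K=[1-o(1)]\,n_q/\|P\|$.

Now $\hat\Phi=\mu Ka^3\sum_j\hat g(\mathbf x_j)$, where $\hat g=\int P\hat E\,dt$ is smooth and compactly supported. Its spatial integral vanishes, by integration by parts and Eq. (4). By Poisson summation, the lattice sum differs from the integral by $O(a^k)$ for every $k$. Equation (8) therefore holds again. The same steps applied to the signal give

$$\Phi=[1+o(1)]\,\frac{n_q\mu h_0b\,\omega^2}{\|P\|}\int F\cos\psi\;d^3x\,dt. \tag{C1}$$

### 2. Two sheets

Let $D$ be a cube of side $L$ aligned with $\hat{\mathbf z}$. Let $L'$ be the largest multiple of $2\pi/\omega$ below $L$, and shift $z$ so that $[0,L']$ lies inside the cube. With $q(t)=\mathrm{sgn}\sin(\omega t-\alpha)$, set

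$$F=g(x,y)\,w(t)\,v(z,t),\qquad v=\frac12\int_{t-z}^{t+z}q(t')\,dt'\quad(0<z<L'),$$

and $v=0$ elsewhere. Here $g\ge0$ is a fixed smooth bump scaled to the cube, and $w$ has ramps of duration $t_r=\sqrt{LT}$.

Between the two planes, $v$ solves the one-dimensional wave equation, with $|v|\le\pi/(2\omega)$ and $|\partial_tv|\le1$. On both planes, $v=0$ and $\partial_zv=q$. Therefore

$$\Box F=gwq\,[\delta(z-L')-\delta(z)]+g\,(2\dot w\,\partial_tv+\ddot w\,v)-wv\,\nabla_\perp^2g ,$$

and

$$\|P\|\le2\Big[1+O\Big(\frac L{t_r}\Big)+O\Big(\frac1{\omega L}\Big)\Big]\int g\,dx\,dy .$$

Almost all qubits thus lie on two sheets.

The fundamental Fourier component of $v$ is $\frac4{\pi\omega}\sin\omega z\,\sin(\omega t-\alpha)$. It follows that

$$\int F\cos\psi\;d^3x\,dt=\frac{L'T}{\pi\omega}\Big[1+O\Big(\frac{t_r}T\Big)\Big]\int g\,dx\,dy .$$

Convolving $F$ with a narrow, normalized, nonnegative bump makes it smooth. This does not increase $\|P\|$, and it changes the last integral arbitrarily little. Equation (C1) then gives

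$$\Phi\ge[1-o(1)]\,\frac{n_q\mu h_0b\,\omega LT}{2\pi}.$$

After one shot of duration $T$, the ancilla is asymptotically in the state $e^{-i\Phi Z_A}|+\rangle$. A measurement along a suitable equatorial axis clicks with probability $\sin^2(\Phi+\arcsin\sqrt{p_*})$. This equals $p_*$ without a signal and $1/2$ at $\Phi=\theta_*$. Together with Eq. (16), this proves Eq. (17).

Using a sinusoid for $q$, so that the sensors precess freely, costs a factor $4/\pi$ in strain.
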